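\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{const}{Construction}
\newcommand{\rsat}{\operatorname{sat}^*}

\title{Short proofs for the proper rainbow saturation numbers\\ of $K_4$ and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proper rainbow saturation number $\rsat(n,H)$ is the smallest size of an $n$-vertex graph that is edge-maximal subject to having a proper edge-coloring with no rainbow $H$. Baker et al.\ proved that $\rsat(n,K_4)=\frac72n+O(\sqrt n)$. We give a short, self-contained proof, which also reduces the error term to a constant. We then give a short proof of their theorem on the path $P_k$, with an error term that is quadratic rather than exponential in $k$.
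\end{abstract}

\section{Introduction}

How sparse can a graph be if it can be properly edge-colored without a rainbow copy of $H$, but loses this property whenever an edge is added? Here an edge-coloring is \emph{proper} if each color class is a matching, and a subgraph is \emph{rainbow} if no two of its edges share a color. A graph as in the question is called \emph{rainbow $H$-saturated}, and $\rsat(n,H)$ denotes the least number of edges in such a graph on $n$ vertices.

Bushaw, Johnston, and Rombach \cite{BJR} introduced this parameter, which combines the saturation problem of Erd\H{o}s, Hajnal, and Moon \cite{EHM} with the rainbow Tur\'an problem of Keevash, Mubayi, Sudakov, and Verstra\"ete \cite{KMSV}. Its asymptotic value was found for $P_4$ in \cite{BJR}, and for $C_4$ by Halfpap, Lidick\'y, and Masa\v{r}\'ik \cite{HLM}. The main theorem of Baker et al.\ \cite[Theorem 1.1]{Baker} settles the case of $K_4$: if $0<\alpha<\frac12$, $\alpha^2n\ge7$, and $\alpha n>220$, then
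\[\frac72n-8\alpha n\le\rsat(n,K_4)\le\frac72n+O(1).\]
Lane and Morrison \cite{LM1} obtained the upper bound independently. The only proof of the lower bound that we know of is the one in \cite{Baker}. We give a simpler proof of the following statement, which contains that theorem because $8\alpha n>1760>\frac72\cdot49$.

\begin{thm}\label{thm:k4}
For every $n\ge2$,
\[\frac72(n-49)\le\rsat(n,K_4)\le\frac72n-6.\]
\end{thm}

The proof in \cite{Baker} builds a dominating set of size up to $2\alpha n$, which may be of two kinds, and counts edges separately for each kind. For the second kind it sorts the remaining components into light and heavy, and into exceptional and non-exceptional. We need neither the dominating set nor the separate estimates. A single closure argument gives an edge $xy$ whose common neighborhood misses at most six other vertices. One inequality then reduces the theorem to bounding the number of certain paths in that neighborhood. The upper bound needs no explicit extremal graph.

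The second main result of \cite{Baker} states that $n-1\le\rsat(n,P_k)\le n+O(2^k)$ for $k\ge5$ and $n\ge(k-1)2^{k-4}$, where $P_k$ has $k$ vertices. For $k\ge6$ the construction there has $n+(k-5)2^{k-5}$ edges, a bound also found by Lane and Morrison \cite{LM2}, and its analysis rests on a uniqueness theorem for colorings of the folded hypercube. We use a complete bipartite graph and a greedy argument instead.

\begin{thm}\label{thm:paths}
For $k\ge5$ and $n\ge4k^2$,
\[n-1\le\rsat(n,P_k)\le n+7k^2.\]
The lower bound holds for every $n$.
\end{thm}

When $n<4k^2$ we trivially have $\rsat(n,P_k)\le\binom n2<8k^4$, so the statement in \cite{Baker} follows in its whole range.

Section~\ref{sec:cliques} proves Theorem~\ref{thm:k4}. Section~\ref{sec:paths}, which is independent of it, proves Theorem~\ref{thm:paths}.

\medskip
\textbf{Remark.} The proofs quote no earlier results, but they use several earlier ideas. From \cite{Baker} we take the statement of Lemma~\ref{lem:deg}, the decomposition of a common neighborhood into a matching, paths, and cycles, and the ways of adding an edge that appear in Claims~\ref{cl:zero}--\ref{cl:poor}. The closure and the edge count in Lemma~\ref{lem:edge} follow Day's method \cite{Day} for saturated graphs of given minimum degree; what is new there is the starting set, which lets one round suffice. Obtaining an upper bound by completing a suitable graph to a saturated one is due to K\'aszonyi and Tuza \cite{KT}, and was applied to rainbow saturation in \cite{LM1}.

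\subsection{Notation and Preliminary Definitions}

We write $N(v)$, $N[v]$, and $d(v)$ for the neighborhood, closed neighborhood, and degree of $v$, and $e(G)$ for the number of edges of $G$. With $H$ fixed, a \emph{good coloring} is a proper edge-coloring with no rainbow $H$, and \emph{saturated} means rainbow $H$-saturated. Any graph with a good coloring extends to a saturated graph on the same vertices: add edges for as long as a good coloring exists. A color is \emph{new} if it is not yet in use.

\section{Cliques}\label{sec:cliques}

In this section $H=K_4$. A proper coloring is then good exactly when every $K_4$ contains two disjoint edges of the same color.

\subsection{The upper bound}

\begin{obs}\label{obs:arcs}
Let $c$ be a good coloring of $G$, let $xy\in E(G)$, and let $A=N(x)\cap N(y)$. Call an edge of $G[A]$ \emph{flat} if its color is $c(xy)$. The other edges of $G[A]$ can be oriented so that $c(xu)=c(yv)$ for each arc $u\to v$. Every vertex of $A$ then has at most one flat edge, at most one incoming arc, and at most one outgoing arc.
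\end{obs}

\begin{proof}
The first assertion holds because $\{x,y,u,v\}$ is not a rainbow $K_4$ for any edge $uv$ of $G[A]$. The second holds because $c$ is proper.
\end{proof}

\begin{prop}\label{prop:upper}
For $n\ge2$ we have $\rsat(n,K_4)\le\frac72n-6$.
\end{prop}

\begin{proof}
Join both ends of an edge $xy$ to an independent set $A$ of size $n-2$. This graph has no $K_4$, so it extends to a saturated graph $G$. By Observation~\ref{obs:arcs}, $G[A]$ has maximum degree at most $3$. Hence $e(G)\le1+2(n-2)+\frac32(n-2)=\frac72n-6$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:k4}}

Given a good coloring, choose in each $K_4$ one pair of disjoint edges of the same color, and call this pair its \emph{witness}. An edge is \emph{free} if it belongs to no witness. A set of edges is \emph{closed} if it contains both or neither of the edges of each witness. Unions of closed sets are closed. If all edges of a closed matching receive the same new color, then the coloring remains good.

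\begin{obs}\label{obs:join}
Let $G$ be saturated, with any good coloring $c$ and any choice of witnesses. Any two nonadjacent vertices $u,v$ have two adjacent common neighbors $x,y$. If they have no third common neighbor, then
\begin{enumerate}
\item[(a)] some edge at $u$ or $v$ has color $c(xy)$, and
\item[(b)] no closed matching contains both $ux$ and $vy$.
\end{enumerate}
\end{obs}

\begin{proof}
Adding $uv$ in a new color must create a $K_4$, which gives $x$ and $y$. If there is no third common neighbor, then $\{u,v,x,y\}$ is the only $K_4$ created. If (a) fails, give $uv$ the color $c(xy)$. If (b) fails, give the matching one new color and $uv$ another. Either way $G+uv$ has a good coloring, a contradiction.
\end{proof}

\begin{lem}\label{lem:deg}
In a saturated graph, any two vertices of degree at most $3$ are adjacent.
\end{lem}

\begin{proof}
Suppose that $u,v$ are nonadjacent and have degree at most $3$. Fix a good coloring and witnesses, and then give each free edge its own new color. Each of $u,v$ lies in at most one $K_4$, so each meets at most one edge that is not free.

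Suppose first that $N(u)\cap N(v)=\{x,y\}$. By Observation~\ref{obs:join}(a), we may assume that an edge at $u$ has color $c(xy)$. This edge is not free and is neither $ux$ nor $uy$, so both $ux$ and $uy$ are free. One of $vx,vy$ is also free, say $vy$. The closed matching $\{ux,vy\}$ contradicts Observation~\ref{obs:join}(b).

Otherwise $N(u)=N(v)=\{x,y,z\}$. If this set is a triangle, then by properness the witnesses of $N[u]$ and $N[v]$ use different edges of it, and we may take them to be $\{uz,xy\}$ and $\{vx,yz\}$. If it is not a triangle, we may take $xz$ to be a non-edge. In both cases $ux,uy,vy,vz$ are free. Give $vy$ the color of $ux$, give $vz$ the color of $uy$, and add $uv$ in the color of $xz$ (or in a new color if $xz$ is a non-edge). This is a good coloring of $G+uv$, a contradiction.
\end{proof}

The next lemma is the main shortcut.

\begin{lem}\label{lem:edge}
If $G$ is a saturated graph on $n$ vertices with $e(G)<\frac72(n-49)$, then $G$ has an edge $xy$ such that all but at most six of the other vertices are adjacent to both $x$ and $y$.
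\end{lem}

\begin{proof}
Let $v$ have minimum degree, so $d(v)\le6$. By Lemma~\ref{lem:deg}, every vertex outside $N[v]$ has degree at least $4$. Let $S$ consist of $N[v]$ together with, for each $x\in N(v)$, seven vertices outside $N[x]$ (all of them, if there are fewer than seven). Then $|S|\le7+6\cdot7=49$.

Starting from $S$, repeatedly add any vertex with at least four neighbors in the current set, and let $D$ be the final set. Then $e(G[D])\ge4(|D|-|S|)\ge\frac72(|D|-49)$. Since
\[e(G)=e(G[D])+\frac12\sum_{z\notin D}\bigl(d(z)+|N(z)\cap D|\bigr),\]
some $z\notin D$ has $d(z)+|N(z)\cap D|\le6$. Now $d(z)\ge4$, and by Observation~\ref{obs:join} the vertex $z$ has two adjacent neighbors $x,y\in N(v)\subseteq D$. Therefore $N(z)=\{x,y,p,q\}$ with $p,q\notin D$.

Let $B$ be the set of vertices outside $N[x]\cap N[y]$. A vertex of $B\cap D$ is not adjacent to $z$, so it has two common neighbors with $z$, and one of them must be $p$ or $q$. Each of $p,q$ has at most three neighbors in $D$, so $|B\cap D|\le6$. Thus $S$ contains fewer than seven vertices outside $N[x]$, and hence contains all of them. The same holds for $y$. So $B\subseteq S\subseteq D$, and $|B|\le6$.
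\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k4}]
The upper bound is Proposition~\ref{prop:upper}. Suppose that $G$ is a saturated graph on $n$ vertices with $e(G)<\frac72(n-49)$. Take $xy$ from Lemma~\ref{lem:edge}, and put
\[A=N(x)\cap N(y),\qquad B=V(G)\setminus(A\cup\{x,y\}).\]
Then $|A|\ge n-8$. Fix a good coloring $c$, and take flat edges and arcs as in Observation~\ref{obs:arcs}. As the witness of $\{x,y,u,v\}$, choose $\{xy,uv\}$ if $uv$ is flat and $\{xu,yv\}$ if $u\to v$. Choose the other witnesses arbitrarily.

The arcs partition $A$ into directed cycles and directed paths, where a path may be a single vertex. Below, ``path'' refers to one of these. If there are $t$ paths, then there are $|A|-t$ arcs. Define the \emph{weight} $w(u)$ of $u\in A$ to be $|N(u)\cap B|$, plus $\frac12$ if $u$ has a flat edge. Then
\begin{equation}\label{eq:count}
e(G)\ge2|A|+(|A|-t)+\sum_{u\in A}w(u).
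\end{equation}

\begin{claim}\label{cl:zero}
At most five vertices of $A$ have weight $0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:zero}]
Such a vertex meets no edge of color $c(xy)$, and apart from its edges to $x$ and $y$ it meets only arcs. By Observation~\ref{obs:join}(a), any two such vertices are adjacent or have a third common neighbor. So they are within two steps of each other on one path or cycle.
\end{proof}

The \emph{surplus} of $u\in A$ is $\max\{w(u)-\frac12,0\}$. Call a path \emph{poor} if its vertices have total surplus less than $1$, and let $s$ be the number of poor paths. By Claim~\ref{cl:zero}, the total weight is at least $\frac12(|A|-5)+(t-s)$, so \eqref{eq:count} gives
\begin{equation}\label{eq:poor}
e(G)\ge\frac72|A|-\frac52-s.
\end{equation}

It remains to bound $s$. A poor path $P$ sends at most one edge to $B$, and if $ub$ is such an edge, with $b\in B$, then $u$ has no flat edge. In that case $N(u)\subseteq V(P)\cup\{x,y,b\}$. Since $b$ is adjacent to at most one of $x,y$, the vertices $u$ and $b$ have at most one common neighbor. Hence
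\begin{equation}\label{eq:noB}
\text{no $K_4$ meets both $B$ and a poor path.}
\end{equation}

\begin{claim}\label{cl:closed}
Let $P=u_1\to\dots\to u_m$ be a poor path. Then $yu_1$ lies in a closed matching with all its vertices in $V(P)\cup\{y\}$, and $xu_m$ lies in a closed matching with all its vertices in $V(P)\cup\{x\}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:closed}]
Exchanging $x$ and $y$ reverses all arcs, so it suffices to treat $yu_1$. If this edge is free, we are done. Otherwise let $\{yu_1,e\}$ be any witness containing it. The edge $e$ avoids $B$ by \eqref{eq:noB}, and it avoids $x$ because no arc enters $u_1$. So $e$ joins two neighbors of $u_1$ in $A$, which must be $u_2$ and a vertex $z$ with $u_1z$ flat. As $z$ has only one flat edge, $u_2z$ is an arc, and $z=u_3$. Thus $u_1u_3$ is flat and $e=u_2u_3$.

We show that the matching $\{yu_1,u_2u_3\}$ is closed. If not, there is a witness $\{u_2u_3,f\}$ with $f\ne yu_1$. The edge $f$ has the same color as $yu_1$, so it avoids $y$ and $u_1$. It also avoids $B$ and $u_3$, and both its ends are adjacent to $u_2$. Hence $f=xz'$ with $u_2z'$ flat. Since $z'\in A\setminus\{u_1,u_2\}$ is adjacent to $u_3$, we have $z'=u_4$. It follows that $m=4$, since otherwise $c(yu_5)=c(xu_4)=c(yu_1)$.

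Now $u_1u_3$ and $u_2u_4$ are flat and $P$ is poor, so $P$ has no neighbor outside $K=V(P)\cup\{x,y\}$. Also $u_1u_4$ is a non-edge, as it is neither flat nor an arc. Add it, and split the complete graph on $K$ into five perfect matchings. Give the one containing $xy$ the color $c(xy)$, and give the others four new colors. The coloring is proper, and every $K_4$ meeting $P$ lies in $K$ and so has at most five colors. This is a good coloring of $G+u_1u_4$, a contradiction.
\end{proof}

\begin{claim}\label{cl:poor}
There are at most seven poor paths.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:poor}]
Suppose there are at least eight. If the first and last vertices of a poor path both have a neighbor in $B$, then the path is a single vertex of degree $3$. By Lemma~\ref{lem:deg}, this happens at most once. So some poor path $P$ has an end $u$ with no neighbor in $B$, and by symmetry we may assume that $u$ is its last vertex.

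In $G[A]$, which has maximum degree at most $3$, the vertex $u$ has degree at most $2$. So at most six other vertices are within distance $2$ of $u$ in $G[A]$. Choose a poor path $Q\ne P$ whose first vertex $v$ is not one of them. Then $u$ and $v$ are nonadjacent, and $N(u)\cap N(v)=\{x,y\}$. Claim~\ref{cl:closed}, applied to $P$ and to $Q$, gives vertex-disjoint closed matchings containing $xu$ and $yv$. Their union contradicts Observation~\ref{obs:join}(b).
\end{proof}

By \eqref{eq:poor} and Claim~\ref{cl:poor}, we have $e(G)\ge\frac72(n-8)-\frac52-7>\frac72(n-49)$. This contradiction completes the proof.
\end{proof}

\section{Paths}\label{sec:paths}

In this section $H=P_k$ with $k\ge5$. The lower bound is the argument of \cite{Baker}, arranged so that stars need no separate treatment.

\begin{prop}\label{prop:pathlower}
At most one component of a saturated graph is a tree. Hence $\rsat(n,P_k)\ge n-1$ for every $n$.
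\end{prop}

\begin{proof}
Suppose that $T_1,T_2$ are tree components, and let $(u_i,v_i,w_i,\dots)$ be a longest path in $T_i$. Take a good coloring, and rename colors within each $T_i$ so that $c(u_iv_i)=1$ and $c(v_iw_i)=2$ whenever these edges exist. Adding $u_1u_2$ in color $2$ keeps the coloring proper.

A copy of $P_k$ through $u_1u_2$ either contains both $u_1v_1$ and $u_2v_2$, or has at least three edges in one $T_i$. In the second case it contains $v_iw_i$, since every neighbor of $v_i$ other than $w_i$ is a leaf of $T_i$. In neither case is it rainbow, which contradicts saturation.
\end{proof}

For the upper bound we attach leaves to a small core, as in \cite{Baker}, and for $k\le6$ we use the same core. For $k\ge7$ our core has no long paths at all, so its colorings need not be classified. The greedy step below is the one used for cycles in \cite{Baker,LM1}.

\begin{const}\label{const:paths}
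Let $n\ge4k^2$ and $a=\lfloor(k-3)/2\rfloor$. If $k\in\{5,6\}$, let $C=K_4$ and $Y=V(C)$. If $k\ge7$, let $C$ be complete bipartite with parts $X$ and $Y$ of sizes $a$ and $3k$. Form an $n$-vertex graph $G_0$ by attaching leaves to vertices of $Y$. For odd $k$, attach them all to one vertex. For even $k$, attach at least $k$ to each vertex of $Y$.
\end{const}

There are enough vertices for this, since $|V(C)|+k|Y|\le\frac72k+3k^2\le n$.

\begin{lem}\label{lem:leaves}
The graph $G_0$ has a good coloring. If $\ell$ is a leaf and $\ell t$ is a non-edge, then $G_0+\ell t$ has none.
\end{lem}

\begin{proof}
Color $G_0$ properly, using only three colors on $C$ if $C=K_4$. Then every rainbow path in $C$ has at most $2a+1$ vertices. A path contains at most two leaves, and for odd $k$ a path with two leaves has only three vertices. So every rainbow path has at most $k-1$ vertices.

Now let $c$ be a proper coloring of $G_0+\ell t$, and let $u$ be the neighbor of $\ell$ in $G_0$. We find a rainbow path on $2a+3$ vertices that ends in $Y\setminus\{u\}$.

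\smallskip
\emph{Case 1: $k\ge7$.} If $t\notin X$, use $a\ge2$ to choose $x_1\in X$ with $c(ux_1)\ne c(t\ell)$, and start with $(t,\ell,u,x_1)$. If $t\in X$, put $x_1=t$ and start with $(\ell',u,\ell,x_1)$, where $\ell'$ is another leaf at $u$ with $c(\ell'u)\ne c(\ell t)$. Write $X=\{x_1,\dots,x_a\}$ and continue with $y_1,x_2,y_2,\dots,x_a,y_a$. Here $y_i\in Y$ is an unused vertex whose edges to $x_i$ and (if $i<a$) to $x_{i+1}$ avoid the colors already on the path. Such a vertex exists: the path has fewer than $k$ vertices and fewer than $k$ colors, each color excludes at most two vertices, and $|Y|=3k$.

\smallskip
\emph{Case 2: $k\in\{5,6\}$.} If $t\in V(C)$, choose $p\in V(C)\setminus\{u,t\}$ with $c(tp)\ne c(u\ell)$. Then $(\ell',u,\ell,t,p)$ is rainbow for some other leaf $\ell'$ at $u$. If $t\notin V(C)$, write $V(C)=\{u,p,q,r\}$ so that the edges of $C$ with color $c(t\ell)$ are among $up$ and $qr$. Exchanging $q$ and $r$ if necessary, we have $c(qp)\ne c(\ell u)$. Then $(t,\ell,u,q,p)$ is rainbow.

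\smallskip
For odd $k$, the path found is a rainbow $P_k$. For even $k$, it has $k-2$ edges, and its last vertex has at least $k$ leaves in $G_0$, of which only $t$ can lie on the path. One of these leaves extends it to a rainbow $P_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
The lower bound is Proposition~\ref{prop:pathlower}. For the upper bound, extend $G_0$ to a saturated graph $G$. By Lemma~\ref{lem:leaves}, every added edge has both ends in $C$. Since $|V(C)|\le\frac72k$, we obtain $e(G)\le n+\binom{|V(C)|}{2}\le n+7k^2$.
\end{proof}

\end{document}
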